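# A short proof, by rotation, of the equivalence of Sobolev capacities on Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinz and Kang compared the $(r,p)$-capacity on an abstract Wiener space with capacities defined by test functions equal to one near a set. We give a short proof for all integers $r\ge1$ and all $1<p<\infty$, with constants depending only on $r$ and $p$. A Gaussian rotation reduces the nonlinear estimate to the Hardy–Littlewood theorem on the circle and one application of Hölder's inequality.

The statement for arbitrary sets in the arXiv version of their paper is false as printed, and we give counterexamples. With the original definitions we prove it for compact sets (cylindrical functions) and for closed sets (Watanabe functions). With the usual extension from compact sets we prove it for all sets.

## 1. Results

### Setting

Let $(B,\mu,H)$ be an abstract Wiener space. Fix $1<p<\infty$ and an integer $r\ge1$. The letter $C$ denotes constants depending only on $r$ and $p$, and $a\asymp b$ means $C^{-1}a\le b\le Ca$.

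Let $\mathcal F=\mathcal FC_b^\infty$ be the space of functions $F\circ\pi$, where $F\in C_b^\infty(\mathbb R^n)$ and $\pi=(\ell_1,\dots,\ell_n)$ with $\ell_i\in B^*$. We always take the $\ell_i$ orthonormal in $H$ and call $\pi$ a *coordinate map*. Its law is the standard Gaussian measure $\gamma$ on $\mathbb R^n$. The space $W^{r,p}$ is the completion of $\mathcal F$ in the norm
$$\|v\|_{r,p}=\sum_{k=0}^r\big\||D^kv|\big\|_p ,$$
where $D$ is the $H$-derivative and $|\cdot|$ is the Hilbert–Schmidt norm. Watanabe's space $W^\infty$ is the intersection of all these Sobolev spaces. Put
$$P_tf(x)=\int_B f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,\mu(dy),\qquad Vf=\frac1{\Gamma(r/2)}\int_0^\infty t^{r/2-1}e^{-t}P_tf\,dt .$$

We write "near $A$" for "$\mu$-a.e. on some open set containing $A$". For $A\subset B$ and $\mathcal A\in\{\mathcal F,W^\infty,W^{r,p}\}$ define
$$\operatorname{Cap}(A)=\operatorname{Cap}_{r,p}(A)=\inf\{\|f\|_p^p:\ f\in L^p,\ Vf\ge1\text{ near }A\},$$
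$$\operatorname{cap}^{\mathcal A}(A)=\inf\{\|v\|_{r,p}^p:\ v\in\mathcal A,\ v=1\text{ near }A\}.$$
Replacing $f$ by $f^+$, we may require $f\ge0$ in the first infimum.

The set functions $\operatorname{Cap}$, $\operatorname{cap}^{\mathcal F}$ and $\operatorname{cap}^{W^\infty}$ are those of [HK, Definitions 3.1–3.3]. For $\mathcal F$ this holds because $\mu$ has full support. For $W^\infty$ it holds because a quasi-continuous function equals $1$ a.e. on an open set if and only if it does so quasi-everywhere there (see [K]).

The usual extension of $\operatorname{cap}^{\mathcal A}$ from compact sets to all sets (cf. [AH, §2.2]) is
$$\operatorname{cap}_*^{\mathcal A}(A)=\inf_{U\supset A\text{ open}}\ \ \sup_{K\subset U\text{ compact}}\operatorname{cap}^{\mathcal A}(K).$$

### The theorems

**Theorem 1 (equivalence of capacities).** Every set $A\subset B$ satisfies $\operatorname{Cap}(A)\le C\operatorname{cap}^{\mathcal A}(A)$ for each of the three classes $\mathcal A$. Moreover:

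- **(a)** $\operatorname{cap}^{\mathcal F}(A)\asymp\operatorname{Cap}(A)$ for every compact $A$.
- **(b)** $\operatorname{cap}^{W^\infty}(A)\asymp\operatorname{Cap}(A)$ for every closed $A$.
- **(c)** $\operatorname{cap}_*^{\mathcal F}(A)\asymp\operatorname{cap}_*^{W^\infty}(A)\asymp\operatorname{cap}^{W^{r,p}}(A)\asymp\operatorname{Cap}(A)$ for every $A$.

The main theorem of Hinz and Kang [HK, Theorem 3.4] asserts (a) and (b) for all sets. **That literal statement is false.** In Section 4 we show that, in every infinite-dimensional $B$, both (a) and (b) fail for open sets, and (a) fails for closed sets. Part (c) is the corrected statement for all sets. All numbering and comments refer to the arXiv version of [HK]. I have not been able to consult the text of the longer journal version.

The analytic content of Theorem 1 is the following estimate, which is [HK, Lemma 3.5] at full strength.

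**Theorem 2 (truncation).** Let $T\in C^\infty(0,\infty)$ satisfy $|t^{j-1}T^{(j)}(t)|\le L$ for $t>0$ and $0\le j\le r$, and set $T(0)=0$. If $0\le f\in L^p$, then $T(Vf)\in W^{r,p}$ and
$$\|T(Vf)\|_{r,p}\le CL\|f\|_p .$$

### Previous work and what is new

In Euclidean space these results are due to Maz'ya [M], Adams–Polking [AP] and Adams [A]. The standard proof [AH, §3.3] combines the chain rule with a multiplicative inequality of Hedberg [H], and its constants depend on the dimension. Hinz, Masamune and Suzuki [HMS] treat $r=2$ on locally compact spaces under a logarithmic gradient estimate, using the semigroup maximal theorem.

The only earlier argument I know on Wiener space is that of [HK]. It follows the Euclidean scheme, as we do, and the difficulty lies in a dimension-free multiplicative inequality. Hinz and Kang compute directional derivatives from the Cameron–Martin formula. They apply Hölder's inequality twice on each of two time ranges, with three auxiliary exponents, and then use the Rota–Stein maximal theorem. They pass to Hilbert–Schmidt norms through [HK, Proposition 2.1]. That proposition is incorrect: the scalar product of $\mathbb R^n$ is bounded by $1$ on unit vectors but has Hilbert–Schmidt norm $\sqrt n$.

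The new idea here is to **apply Hedberg's argument before taking the Gaussian average**, on each ellipse $\theta\mapsto x\cos\theta+y\sin\theta$. There it is a two-line estimate in one variable, and a single Hölder inequality then bounds the Hilbert–Schmidt norm directly. This removes the Rota–Stein theorem, the Cameron–Martin computation and the auxiliary exponents. Hypercontractivity is not needed either. The rotation is the one in Pisier's proof of Meyer's inequalities [P], and the transference step is Calderón's [C]. The counterexamples also appear to be new.

### Standard facts used

Besides the Hardy–Littlewood maximal theorem on the circle, we use the following textbook facts; see [B, Chapter 5] and [S].

**(F1)** *Meyer's inequalities.* The operator $V$ maps $L^p$ onto $W^{r,p}$, and $\|Vf\|_{r,p}\asymp\|f\|_p$. In particular, $W^{r,p}$ is reflexive. As in [HK], this linear result serves to compare the two norms in the definitions.

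**(F2)** The operators $P_t$ and $V$ are commuting positive contractions of $L^p$. On functions $F\circ\pi$, the operators $P_t$, $V$, $D$ act as their counterparts on $(\mathbb R^n,\gamma)$. The conditional expectation $\mathbb E[\,\cdot\,|\pi]$ commutes with $P_t$ and $V$ and is a contraction of each Sobolev space.

**(F3)** The spaces $\mathcal F$ and $W^\infty$ are stable under $V$ and under composition with functions in $C_b^\infty(\mathbb R)$. For $t>0$, the operator $P_t$ maps bounded Borel functions into $W^\infty$, and on $\mathbb R^n$ into $C_b^\infty$.

## 2. The truncation estimate

**Lemma 3.** Let $0\le f\in\mathcal F$ and $u=Vf$. There is a function $M\ge0$ with $\|M\|_p\le C\|f\|_p$ such that
$$|D^ku|\le C\,u^{1-k/r}M^{k/r}\qquad(1\le k<r).$$

*Proof.* By (F2) we may work on $(\mathbb R^n,\gamma)$. In this proof $\pi$ is the usual number, and $Y$ is a standard Gaussian vector. For $0\le k<r$ put
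$$a_k(x,y)=\int_0^{\pi/2}f(x\cos\theta+y\sin\theta)\,\cot^k\theta\;w(\theta)\,d\theta,\qquad w(\theta)=\frac{(-\log\cos\theta)^{r/2-1}\sin\theta}{\Gamma(r/2)} .$$
The substitution $e^{-t}=\cos\theta$ gives $u(x)=\mathbb E\,a_0(x,Y)$. Define
$$f^*(x,y)=\sup_{0<\delta\le\pi/2}\frac1\delta\int_0^\delta f(x\cos\theta+y\sin\theta)\,d\theta,\qquad M(x)=\big(\mathbb E f^*(x,Y)^p\big)^{1/p}.$$

*Step 1: the norm of $M$.* The rotation
$$R_\varphi(x,y)=(x\cos\varphi+y\sin\varphi,\ -x\sin\varphi+y\cos\varphi)$$
preserves $\gamma\otimes\gamma$. The function $\varphi\mapsto f^*(R_\varphi(x,y))$ is a one-sided maximal function of the periodic function $\varphi\mapsto f(x\cos\varphi+y\sin\varphi)$. By the Hardy–Littlewood theorem,
$$\int_0^{2\pi}f^*(R_\varphi(x,y))^p\,d\varphi\le C\int_0^{2\pi}f(x\cos\varphi+y\sin\varphi)^p\,d\varphi .$$
Integrating against $\gamma\otimes\gamma$ gives $\|M\|_p^p\le C\|f\|_p^p$.

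*Step 2: the estimate on one ellipse.* Let $1\le k<r$. On $(0,\pi/2)$ we have $\cot^k\theta\,w(\theta)\le C\theta^{r-k-1}$, since $w(\theta)=O(\theta^{r-1})$ at $0$ and the left side tends to $0$ at $\pi/2$. Given $\delta>0$, use this bound for $\theta\le\delta$, and use $\cot\theta\le1/\delta$ for $\theta>\delta$. Since $r-k-1\ge0$, we get
$$a_k\le C\delta^{r-k}f^*+\delta^{-k}a_0 .$$
If $a_0=0$, then $a_k=0$. Otherwise take $\delta^r=a_0/f^*$. In both cases
$$a_k\le C\,a_0^{1-k/r}(f^*)^{k/r}.\tag{1}$$

*Step 3: averaging.* Write $Y=(Y_1+\dots+Y_k)/\sqrt k$ with independent standard Gaussian vectors $Y_j$. On $f(x\cos\theta+Y\sin\theta)$, a derivative in $x$ equals $\sqrt k\cot\theta$ times the same derivative in any one $Y_j$. One Gaussian integration by parts in each $Y_j$ therefore gives, for every tensor $A\in(\mathbb R^n)^{\otimes k}$,
$$\langle D^ku(x),A\rangle=k^{k/2}\,\mathbb E\big[a_k(x,Y)\,Q\big],\qquad Q=\langle A,Y_1\otimes\dots\otimes Y_k\rangle .\tag{2}$$
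Fubini's theorem applies because $f$ and $\cot^k\theta\,w(\theta)$ are bounded.

For $s\ge2$ let $m_s$ be the $L^s$ norm of a standard normal variable. Then
$$\|Q\|_s\le m_s^k\,|A|.\tag{3}$$
Indeed, write $Q=\sum_iY_{1,i}Q_i$ with $Q_i=\langle A_i,Y_2\otimes\dots\otimes Y_k\rangle$ and $\sum_i|A_i|^2=|A|^2$. Given $Y_2,\dots,Y_k$, the variable $Q$ is centred normal with variance $\sum_iQ_i^2$. Hence
$$\|Q\|_s^2=m_s^2\Big\|\sum_iQ_i^2\Big\|_{s/2}\le m_s^2\sum_i\|Q_i\|_s^2,$$
and (3) follows by induction on $k$.

Insert (1) into (2) and apply Hölder's inequality with exponents $\frac r{r-k}$, $\frac{rp}k$, $\frac{rp'}k$, where $p'=p/(p-1)$. This gives
$$|\langle D^ku(x),A\rangle|\le C\,u(x)^{1-k/r}M(x)^{k/r}\,\|Q\|_{rp'/k}.$$
By (3) with $s=\max(2,rp'/k)$, the last factor is at most $C|A|$. Take the supremum over $|A|=1$. ∎

**Proof of Theorem 2.** First let $f\in\mathcal F$ with $\inf f>0$, and put $u=Vf$. Then $T(u)\in\mathcal F$ and $|T(u)|\le Lu$.

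For $1\le m\le r$, the chain rule writes $D^m(T(u))$ as a sum over the partitions of $\{1,\dots,m\}$. Up to a permutation of indices, each term has the form
$$T^{(j)}(u)\,D^{k_1}u\otimes\dots\otimes D^{k_j}u,\qquad k_i\ge1,\quad k_1+\dots+k_j=m .$$
The term with $j=1$ has norm at most $L|D^mu|$. If $j\ge2$, then every $k_i<r$, so Lemma 3 bounds the norm of the term by
$$CL\,u^{1-j}\prod_{i=1}^ju^{1-k_i/r}M^{k_i/r}=CL\,u^{1-m/r}M^{m/r}\le CL\,(u+M).$$
With (F1) we obtain
$$\|T(u)\|_{r,p}\le CL\big(\|u\|_{r,p}+\|M\|_p\big)\le CL\|f\|_p .$$

A general $f\ge0$ is an $L^p$ limit of such functions $f_i$. Since $T$ is Lipschitz, $T(Vf_i)\to T(Vf)$ in $L^p$. The sequence is bounded in the reflexive space $W^{r,p}$, so its limit lies in $W^{r,p}$ and satisfies the same bound. ∎

## 3. Equivalence of the capacities

It remains to find smooth potentials to truncate. The first lemma is a form of the known tightness of $\operatorname{Cap}$ (see [Su], [FP], [BR]). We include a proof.

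**Lemma 4.** For every $\varepsilon>0$ there are a compact set $Z\subset B$ and $0\le h\in W^\infty$ with $\|h\|_p<\varepsilon$ and $Vh\ge1$ on $B\setminus Z$.

*Proof.* Let $S\ni0$ be compact and convex, and let $0<t\le\tau:=\log2$. If $x\notin2S$, then $e^{-t}x\notin S$. So for each $y$, at least one of the points $e^{-t}x\pm\sqrt{1-e^{-2t}}\,y$ lies outside $S$. By the symmetry of $\mu$,
$$P_t\mathbf 1_{B\setminus S}\ge\tfrac12\mathbf 1_{B\setminus2S}.$$
Put $h_0=P_\tau\mathbf 1_{B\setminus S}\in W^\infty$. Applying the inequality to $S$ and to $2S$ gives $P_th_0\ge\frac14$ off $Z:=4S$ for all $t\le\tau$. Hence $Vh_0\ge c$ off $Z$, where $c>0$ depends only on $r$.

Take $h=h_0/c$. Then $\|h\|_p\le c^{-1}\mu(B\setminus S)^{1/p}$. This can be made arbitrarily small, because $\mu$ is tight and compact sets have compact closed convex hulls. ∎

**Lemma 5.** If $K$ is compact and $\lambda>\operatorname{Cap}(K)^{1/p}$, there is $0\le g\in\mathcal F$ with $Vg>1$ on $K$ and $\|g\|_p\le2\lambda$.

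*Proof.* Choose an open $U\supset K$ and $f\ge0$ with $\|f\|_p<\lambda$ and $Vf\ge1$ a.e. on $U$. After adding a small $h$ from Lemma 4, we may assume that $Vf\ge1$ a.e. outside the compact set $Z'=Z\setminus U$.

The compact set $K-Z'$ does not contain $0$, so it is covered by finitely many sets $\{\ell\ne0\}$ with $\ell\in B^*$. Orthonormalising these functionals gives a coordinate map $\pi$ such that $\pi(K)$ lies in the open set $O=\mathbb R^n\setminus\pi(Z')$. Write $\mathbb E[f|\pi]=F\circ\pi$ with $F\ge0$. Since $Vf\ge1$ a.e. on $\pi^{-1}(O)$, (F2) gives $VF\ge1$ a.e. on $O$.

On $\mathbb R^n$ the kernel of $P_t$ has a density. Therefore
$$VP_tF=P_tVF\ge P_t\mathbf 1_O\quad\text{everywhere}.$$
Fix $t>0$ so small that $P_t\mathbf 1_O>\frac12$ on the compact set $\pi(K)$, and put $G_N=P_t(F\wedge N)\in C_b^\infty(\mathbb R^n)$. By monotone convergence, the increasing open sets $\{VG_N>\frac12\}$ cover $\pi(K)$. One of them contains it, and for that $N$ we take $g=2G_N\circ\pi$. ∎

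**Proof of Theorem 1.** By (F1), each $v\in W^{r,p}$ equals $Vf$ for some $f$ with $\|f\|_p\le C\|v\|_{r,p}$. This proves $\operatorname{Cap}\le C\operatorname{cap}^{\mathcal A}$.

For the reverse bounds, fix $T\in C^\infty(\mathbb R)$ with $T=0$ on $(-\infty,\frac12]$ and $T=1$ on $[1,\infty)$. Let $\lambda>\operatorname{Cap}(A)^{1/p}$. To bound $\operatorname{cap}^{\mathcal A}(A)$, it suffices to find $v\in\mathcal A$ with $v=1$ near $A$ and $\|v\|_{r,p}\le C\lambda$. In each case below the norm bound follows from Theorem 2.

**(a)** Take $g$ from Lemma 5 with $K=A$. Then $v=T(Vg)\in\mathcal F$ equals $1$ on the open set $\{Vg>1\}\supset A$.

**(b)** Take $Z$ and $h$ from Lemma 4 with $\varepsilon=\lambda$, and then $g$ from Lemma 5 with $K=A\cap Z$. Then $v=T(V(g+h))\in W^\infty$ equals $1$ on the open set $\{Vg>1\}\cup(B\setminus Z)\supset A$.

**(c)** For $\operatorname{cap}^{W^{r,p}}$ take $v=T(Vf)$, where $f\ge0$, $\|f\|_p<\lambda$ and $Vf\ge1$ near $A$.

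For the starred capacities, note that $\operatorname{Cap}(A)$ is the infimum of $\operatorname{Cap}(U)$ over open $U\supset A$. By (a) and (b), it is therefore enough to check that
$$\operatorname{Cap}(U)\le\sigma:=\sup\{\operatorname{Cap}(K):K\subset U\text{ compact}\}\qquad(U\text{ open}).$$
Take increasing compact sets $K_j\subset U$ that exhaust $U$ up to a null set. Choose $f_j$ with $Vf_j\ge1$ a.e. on $K_j$ and $\|f_j\|_p^p\le\sigma+1/j$. A subsequence converges weakly to some $f$ with $\|f\|_p^p\le\sigma$. For each $i$, the condition "$Vf\ge1$ a.e. on $K_i$" defines a closed convex subset of $L^p$, so it passes to the weak limit. Hence $Vf\ge1$ a.e. on $U$. ∎

## 4. Why the restrictions in (a) and (b) are needed

**Proposition 6.** Suppose $\dim B=\infty$.

1. For every $\varepsilon>0$ there is an open set $U$ with $\operatorname{Cap}(U)<\varepsilon$ and $\operatorname{cap}^{W^\infty}(U)=\operatorname{cap}^{\mathcal F}(U)=1$.
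2. There is a closed set $\Sigma$ with $\operatorname{Cap}(\Sigma)=0$ such that every $v\in\mathcal F$ that is constant on $\Sigma$ is constant on $B$. In particular, $\operatorname{cap}^{\mathcal F}(\Sigma)=1$.

*Proof.* Fix $n>rp$, a coordinate map $\pi:B\to\mathbb R^n$, and $\phi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on the unit ball. For $z\in\mathbb R^n$, the test function $\phi((\pi-z)/\rho)$ shows that
$$\operatorname{Cap}(\{|\pi-z|<\rho\})=O(\rho^{\,n-rp})\to0\qquad(\rho\to0).\tag{4}$$
Also, $\operatorname{Cap}$ is countably subadditive, as one sees by taking the supremum of nonnegative admissible functions. In particular, countable sets have capacity zero.

(1) By (4), there is a union $O$ of small open balls around the points of $\mathbb Q^n$ such that $U=\pi^{-1}(O)$ has capacity less than $\varepsilon$. Let $v\in W^\infty$ equal $1$ a.e. on $U$, and write $\mathbb E[v|\pi]=G\circ\pi$.

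By (F2), $G\in W^{1,n+1}_{\rm loc}(\mathbb R^n)$, so by Morrey's theorem we may take $G$ continuous. It equals $1$ on the dense open set $O$, hence everywhere. Thus $\|v\|_{r,p}\ge\int v\,d\mu=1$. The constant $1\in\mathcal F$ attains this bound.

(2) For $j\ge1$ let $\Sigma_j$ be a maximal $1/j$-separated subset of the sphere $\{\|x\|_B=j\}$, and let $\Sigma=\bigcup_j\Sigma_j$. This set is closed. It is countable because $B$ is separable, so $\operatorname{Cap}(\Sigma)=0$.

Suppose $v\in\mathcal F$ equals $c$ on $\Sigma$. The function $v$ is Lipschitz, and since $\dim B=\infty$ it is constant along some line through any given $x\in B$. That line meets every sphere of radius $j>\|x\|_B$, and so passes within $1/j$ of $\Sigma$. Hence $|v(x)-c|\le\operatorname{Lip}(v)/j\to0$. ∎

The step of [HK] that fails here is Lemma 3.6, an analogue of our Lemma 5 for open sets. Its proof needs countable subadditivity of an auxiliary set function defined by cylindrical functions, and that property does not hold.

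## 5. Removable sets

The main application in [HK] follows in a few lines. Let $\mathcal A_\Sigma$ be the set of functions in $\mathcal A$ that vanish near $\Sigma$.

**Corollary 7.** Let $\mathcal A=\mathcal F$ with $\Sigma$ compact, or $\mathcal A=W^\infty$ with $\Sigma$ closed. Then $\mathcal A_\Sigma$ is dense in $W^{r,p}$ if and only if $\operatorname{Cap}_{r,p}(\Sigma)=0$.

*Proof.* If $u_j\in\mathcal A_\Sigma$ and $u_j\to1$ in $W^{r,p}$, the test functions $1-u_j$ show that $\operatorname{Cap}(\Sigma)=0$.

Conversely, if $\operatorname{Cap}(\Sigma)=0$, Theorem 1 gives $v_j\in\mathcal A$ with $v_j=1$ near $\Sigma$ and $v_j\to0$ in $W^{r,p}$. For $\psi\in\mathcal F$, the functions $(1-v_j)\psi$ lie in $\mathcal A_\Sigma$ and converge to $\psi$ by the Leibniz rule. Since $\mathcal F$ is dense, so is $\mathcal A_\Sigma$. ∎

Let $\mathcal L$ be the generator of $(P_t)$ on $L^p$. By (F1), the domain of $\mathcal L^m$ is $W^{2m,p}$, with equivalent norms. Thus, for $\mathcal A$ and $\Sigma$ as in Corollary 7, $\mathcal A_\Sigma$ is a core for $-(-\mathcal L)^m$ exactly when $\operatorname{Cap}_{2m,p}(\Sigma)=0$. Whenever this operator generates a $C_0$-semigroup, for example if $m=1$ or $p=2$, being a core is equivalent to $L^p$-uniqueness [E, Chapter 1, Appendix A, Theorem 1.2].

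This is the criterion of [HK, Theorem 5.2]. For $\mathcal F$ it does not extend to all closed sets, since Proposition 6(2) gives a closed set of capacity zero with $\mathcal F_\Sigma=\{0\}$.

## References

[A] D. R. Adams, On the existence of capacitary strong type estimates in $\mathbb R^n$, *Ark. Mat.* 14 (1976), 125–140.

[AH] D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[AP] D. R. Adams and J. C. Polking, The equivalence of two definitions of capacity, *Proc. Amer. Math. Soc.* 37 (1973), 529–534.

[B] V. I. Bogachev, *Gaussian Measures*, Amer. Math. Soc., 1998.

[BR] V. I. Bogachev and M. Röckner, Mehler formula and capacities for infinite dimensional Ornstein–Uhlenbeck processes with general linear drift, *Osaka J. Math.* 32 (1995), 237–274.

[C] A. P. Calderón, Ergodic theory and translation-invariant operators, *Proc. Nat. Acad. Sci. USA* 59 (1968), 349–353.

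[E] A. Eberle, *Uniqueness and Non-Uniqueness of Semigroups Generated by Singular Diffusion Operators*, Lecture Notes in Math. 1718, Springer, 1999.

[FP] D. Feyel and A. de La Pradelle, Capacités gaussiennes, *Ann. Inst. Fourier* 41 (1991), 49–76.

[H] L. I. Hedberg, On certain convolution inequalities, *Proc. Amer. Math. Soc.* 36 (1972), 505–510.

[HK] M. Hinz and S. Kang, Capacities, removable sets and $L^p$-uniqueness on Wiener spaces, arXiv:1805.03764 (2018). Journal version: *Potential Anal.* 54 (2021), 503–533.

[HMS] M. Hinz, J. Masamune and K. Suzuki, Removable sets and $L^p$-uniqueness on manifolds and metric measure spaces, *Nonlinear Anal.* 234 (2023); arXiv:2204.01378.

[K] T. Kilpeläinen, A remark on the uniqueness of quasi continuous functions, *Ann. Acad. Sci. Fenn. Math.* 23 (1998), 261–262.

[M] V. G. Maz'ya, Removable singularities of bounded solutions of quasilinear elliptic equations of any order, *J. Soviet Math.* 3 (1975), 480–492.

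[P] G. Pisier, Riesz transforms: a simpler analytic proof of P. A. Meyer's inequality, *Séminaire de Probabilités XXII*, Lecture Notes in Math. 1321, Springer, 1988, 485–501.

[S] I. Shigekawa, *Stochastic Analysis*, Transl. Math. Monogr. 224, Amer. Math. Soc., 2004.

[Su] H. Sugita, Positive generalized Wiener functions and potential theory over abstract Wiener spaces, *Osaka J. Math.* 25 (1988), 665–696.
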